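\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\ad}{\mathrm{ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Sharp orders for the stochastic heat equation]{Sharp strong orders $7/12$ and $7/10$ for the stochastic heat equation with discontinuous drift coefficient}
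\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the solution of the stochastic heat equation with additive space-time white noise can be approximated, at a given point and in mean square, from $n$ arbitrary linear functionals of the noise. If the drift coefficient is bounded, piecewise smooth and has a jump, the minimal error is of exact order $n^{-7/12}$ for functionals fixed in advance and of exact order $n^{-7/10}$ for adaptively chosen functionals. If the drift coefficient is bounded, smooth and not constant, both minimal errors are of exact order $n^{-5/6}$. So adaption helps in the presence of a jump, but cannot recover the order of the smooth case. We also give an explicit scheme of order $7/12-$. To our knowledge, the best order previously available for a discontinuous drift coefficient was $1/6-$.
\end{abstract}

\maketitle

\section{Introduction}

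Consider the stochastic heat equation
\begin{equation}\label{spde}
\begin{aligned}
\partial_t u&=\partial_x^2u+f(u)+\dot W,\qquad (t,x)\in[0,1]\times\T,\\
u(0,\cdot)&=u_0
\end{aligned}
\end{equation}
on the circle $\T=\R/\mathbb Z$, with a deterministic Lipschitz continuous initial value $u_0$, a drift coefficient $f\colon\R\to\R$ and space-time white noise $\dot W$. Our subject is the approximation of $u(1,x_*)$, for a given $x_*\in\T$, from finitely many linear functionals of the noise when $f$ may jump. A method has order $r$ if its error is $O(n^{-r})$, where $n$ is the total number of functionals it uses. Order $r-$ means every order below $r$.

For scalar SDEs the corresponding problem is well understood. M\"uller-Gronbach and Yaroslavtseva~\cite{MGY22} obtained order $3/4$ for piecewise smooth drift coefficients from equidistant values of the Brownian motion, and conjectured that fixed evaluation sites cannot do better. This was confirmed in~\cite{MGY23,Ell24}. Adaptive evaluation restores the order $1$ of the smooth case~\cite{Y22}, which is optimal in general~\cite{HHM19}. See~\cite{MGY24} for a survey.

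Much less is known for~\eqref{spde}. Finite difference schemes have order $1/6$ for Lipschitz continuous $f$~\cite{G99}. Butkovsky, Dareiotis and Gerencs\'er~\cite{BDG23} proved order $1/6-$ for bounded measurable $f$, and we know of no better result that allows jumps. Davie and Gaines~\cite{DG01} showed that $1/6$ is a barrier for methods that use integrals of the noise over the rectangles of a uniform grid. That barrier is already present for $f=0$ and is removed by using other functionals~\cite{DG01,JK09}. For smooth $f$ this has led to the orders $1/3-$ in~\cite{DGK24} and $3/5-$ in~\cite{AGK}. Once all linear functionals are admitted, the case $f=0$ is solved exactly by a single one, and lower bounds for restricted information such as those in~\cite{DG01,MGR07} no longer apply. To our knowledge the optimal order was not known for any non-affine $f$.

We work with the following analogues of the assumptions in~\cite{MGY22}.
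\begin{itemize}
\item[(A1)] $f$ is bounded, and there is a finite set $\Theta\subset\R$ such that $f$ is Lipschitz continuous on each component of $\R\setminus\Theta$.
\item[(A2)] $f$ has a Lipschitz continuous derivative on each component of $\R\setminus\Theta$.
\item[(A3)] $f(\zeta+)\neq f(\zeta-)$ for some $\zeta\in\Theta$.
\end{itemize}
For comparison we also treat the smooth case.
\begin{itemize}
\item[(B)] $f\in C^2(\R)$ is not constant, and $f,f',f''$ are bounded.
\end{itemize}
Let $e_n^{\non}$ be the smallest $L_2$-error for $u(1,x_*)$ among all methods that use $n$ fixed linear functionals of the noise. Let $e_n^{\ad}$ be the smallest $L_2$-error among all methods that use, on average, at most $n$ sequentially chosen ones. Formal definitions are given in Section~\ref{Not}. Our main result follows from Theorems~\ref{Tup} and~\ref{Tlow} in Section~\ref{Opt}.

\begin{theorem}\label{T1}
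If $f$ satisfies (A1) to (A3), then
\[
e_n^{\non}\asymp n^{-7/12}\qquad\text{and}\qquad e_n^{\ad}\asymp n^{-7/10}.
\]
If $f$ satisfies (B), then $e_n^{\non}\asymp e_n^{\ad}\asymp n^{-5/6}$.
\end{theorem}

For example, take $f=1_{[0,\infty)}$ and $u_0=0$. Then~\cite{BDG23} gives order $1/6-$, while Theorem~\ref{T1} shows that the optimal orders are $7/12$ without and $7/10$ with adaption. The lower bounds cover finite difference, finite element, spectral and exponential schemes alike, as long as the noise enters through $n$ linear functionals.

Both directions of the proof rest on the linearized equation, whose potential $f'(u)$ contains the local time of $u$ at the jumps. The upper bounds come from the Gaussian Poincar\'e inequality, used as in the theory of active subspaces~\cite{CDW14}. For the lower bounds we do not use the coupling of noise from~\cite{MGY23}. Instead we construct a quadratic form in the noise that is correlated with $u(1,x_*)$ and that $n$ linear measurements cannot predict.

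The methods that attain the bounds in Theorem~\ref{T1} are conditional expectations. The next result, a consequence of Theorem~\ref{Tsch} in Section~\ref{Sch}, provides an explicit one.

\begin{theorem}\label{T2}
There is an explicit randomized scheme, based on $n$ point values of the solution of the linear equation and at most $n$ values of $f$, that has $L_k$-order $7/12-$ for all $k<\infty$ under (A1). It has $L_k$-order $2/3$ if $f$ is bounded and Lipschitz continuous.
\end{theorem}

Section~\ref{Not} fixes notation. The explicit scheme is presented in Section~\ref{Sch}, and the optimal methods and the lower bounds in Section~\ref{Opt}. Section~\ref{Disc} explains the exponents and the limits of the results. The theorems are proved in Section~\ref{Proofs}, except for two lemmas that do not involve $f$, which are proved in Section~\ref{Lem}.

\section{Notation}\label{Not}

Put $S=[0,1]\times\T$, $H=L_2(S)$ and $z_*=(1,x_*)$. Points of $S$ are written $z=(t,x)$ and $w=(s,y)$, and $d(w,z)=|t-s|^{1/2}+|x-y|$. We view $W$ as an isonormal process on $H$ that is a white noise with respect to a normal filtration $(\F_t)$. We write $\|\cdot\|_k$ for the norm of $L_k(\Omega)$. Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $f$, $u_0$ and exponents such as $k$ or $\eps$, but not on $n$, on points of $S$, or on the parameters $h$ and $m$ introduced below.

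Let $p_t$ be the heat kernel of $\partial_x^2$ on $\T$, with $p_t=0$ for $t\le0$. Put $p(w,z)=p_{t-s}(x-y)$ and
\[
Kb(z)=\int_Sp(w,z)b(w)\,dw,\qquad K^*b(w)=\int_Sp(w,z)b(z)\,dz.
\]
The solution for $f=0$ is $O(z)=(p_t*u_0)(x)+W(p(\cdot,z))$. A solution of~\eqref{spde} is a continuous adapted field with $u=O+Kf(u)$. For bounded measurable $f$ it exists and is unique, see~\cite{GP93,ABLM24}. We put $v=u-O$.

For $h\in\{1/2,1/4,\dots\}$ let $\Q_h$ be the set of the $h^{-3}$ cells $Q=[ih^2,(i+1)h^2)\times[jh,(j+1)h)$ in $S$. We put
\[
z_Q=(t_Q,x_Q)=((i+1)h^2,jh),\qquad p_Q=p_Q(z)=(h+d(z_Q,z))^{-1}.
\]
The operator $\Pi_h$ averages over each cell, and $\osc_Q$ is the oscillation over $Q$.

We use the standard facts $\int p_t=1$, $\int p_t^2=p_{2t}(0)\asymp t^{-1/2}$ for $t\in(0,1]$, and
\begin{equation}\label{heat}
|\partial_t^j\partial_x^lp_t(x)|\le C(|t|^{1/2}+|x|)^{-1-2j-l},\qquad (t,x)\ne0,\ |t|\le1.
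\end{equation}
Splitting $S$ at a distance of order $d(z,z')$, respectively $h$, from $z$, one obtains
\begin{equation}\label{heat2}
\begin{gathered}
\|p(\cdot,z)-p(\cdot,z')\|_H^2+\|p(\cdot,z)-p(\cdot,z')\|_{L_1(S)}\le Cd(z,z'),\\
\|p(\cdot,z)-\Pi_hp(\cdot,z)\|_H^2\le Ch .
\end{gathered}
\end{equation}
Comparison with integrals gives, for $0\le\beta<1/2$,
\begin{equation}\label{sums}
\sum_{Q\in\Q_h}h^3p_Q^2t_Q^{-\beta}\le C,\qquad \sum_{Q\in\Q_h}h^3p_Q^4\le C/h .
\end{equation}
By~\eqref{heat2}, $\osc_QKb\le Ch\|b\|_\infty$. By~\eqref{heat2} and the inequalities of Dudley and Borell,
\begin{equation}\label{osc}
\PP(\osc_QO\ge\lambda h^{1/2})\le Ce^{-c\lambda^2},\qquad\lambda>0,\ Q\in\Q_h .
\end{equation}
This remains true if $W$ is replaced by its projection onto a closed subspace of $H$, since projection reduces the variances of increments.

An \emph{adaptive method} observes $W(\eta_1),W(\eta_2),\dots$, where each $\eta_j\in H$ is a measurable function of the earlier observations. It stops after $\nu$ observations according to a stopping rule and returns a measurable function of its data. It is \emph{non-adaptive} if $\nu$ and the $\eta_j$ are deterministic. Point values and integrals of $O$ are admissible observations. The numbers $e_n^{\ad}$ and $e_n^{\non}$ are the infima of the $L_2$-errors for $u(z_*)$ over the respective methods with $\EE[\nu]\le n$.

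Let $\D$ be the $\sigma$-field of the data and $V=\operatorname{span}(\eta_1,\dots,\eta_\nu)$. Conditionally on $\D$, the restriction of $W$ to $V^\perp$ is isonormal, see~\cite[Chapter 6]{TWW88}. Let $F$ be a Lipschitz continuous $C^1$-function of $O\in C(S)$ with Malliavin derivative $DF$. The Gaussian Poincar\'e inequality in $L_k$~\cite{P86}, applied conditionally, gives
\begin{equation}\label{poin}
\|F-\EE[F|\D]\|_k\le C\,\|\dist_H(DF,V)\|_k,\qquad k\ge2 .
\end{equation}
The same holds if $\D$ is generated by $W$ on a deterministic closed subspace $V$.

\section{An explicit scheme based on stratified sampling}\label{Sch}

Let the points $w_Q$, $Q\in\Q_h$, be uniformly distributed on the respective cells, independent of each other and of $W$. Put $\Q_h(t)=\{Q\in\Q_h\colon t_Q\le t-h^2\}$ and define
\begin{equation}\label{scheme}
\widehat u_h=O+\widehat v_h,\qquad
\widehat v_h(z)=h^3\sum_{Q\in\Q_h(t)}p(w_Q,z)\,f\bigl(O(w_Q)+\widehat v_h(w_Q)\bigr).
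\end{equation}
The recursion is explicit, because $\widehat v_h(w_Q)$ involves only earlier cells. It uses at most $h^{-3}+1$ values of $O$ and does not require knowledge of $\Theta$.

\begin{theorem}\label{Tsch}
Assume (A1), and let $k\in\N$ and $\eps>0$. Then for all $h$,
\[
\sup_{z\in S}\|u(z)-\widehat u_h(z)\|_k\le Ch^{7/4-\eps}.
\]
If $\Theta=\emptyset$, the bound holds with $Ch^2$ on the right.
\end{theorem}

\begin{rem}
Stratified quadrature goes back to Haber~\cite{H66}, and randomized drift evaluation for SDEs is used in~\cite{KW19}. For given $z,k,h$, Fubini's theorem yields deterministic points $w_Q$ with the same error bound.
\end{rem}

\section{Optimal methods and lower error bounds}\label{Opt}

The \emph{moments} of a cell $Q$ are the four numbers $\int_Q\pi O$, where $\pi\in\{1,x,x^2,t\}$ in local coordinates on $Q$. Let $\D_h$ be generated by the moments of all $Q\in\Q_h$. Our non-adaptive method is $O(z_*)+\EE[v(z_*)|\D_h]$.

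The adaptive method refines near the jumps, as is done for SDEs in~\cite{NSS19,Y22}. For large $n$ choose mesh sizes $h_0\asymp n^{-1/3}$ and $h_1\asymp n^{-2/5}$ with $h_1<h_0$.
\begin{itemize}
\item[(1)] Observe $O(z_*)$ and the moments of all cells in $\Q_{h_0}$. Call these cells \emph{candidates}, and put $\bar v(z)=\EE[v(z)|\D_{h_0}]$.
\item[(2)] For $h=h_0,h_0/2,\dots,2h_1$, observe $O(z_Q)$ for every candidate $Q\in\Q_h$. Call $Q$ \emph{active} if
\[
\dist(O(z_Q)+\bar v(z_Q),\Theta)\le (h/h_1)\,h^{1/2}.
\]
The eight cells of $\Q_{h/2}$ inside each active cell become candidates, and their moments are observed.
\item[(3)] Return the conditional expectation of $u(z_*)$ given all observations.
\end{itemize}

\begin{theorem}\label{Tup}
\begin{itemize}
\item[(i)] Under (A1), $\sup_{z\in S}\|v(z)-\EE[v(z)|\D_h]\|_2\le Ch^{7/4}$. Under (B) the bound holds with $Ch^{5/2}$.
\item[(ii)] Under (A1) and (A2), the adaptive method satisfies $\EE[\nu]\le Cn$ and has $L_2$-error at most $Cn^{-7/10}$.
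\end{itemize}
\end{theorem}

\begin{theorem}\label{Tlow}
Under (A1) and (A3) we have $e_n^{\non}\ge cn^{-7/12}$ and $e_n^{\ad}\ge cn^{-7/10}$ for all $n\in\N$. Under (B) we have $e_n^{\ad}\ge cn^{-5/6}$ for all $n\in\N$.
\end{theorem}

Taking $h\asymp n^{-1/3}$ gives Theorem~\ref{T1}. We can also settle the approximation of the whole profile $u(1,\cdot)$, for which jumps turn out to cost nothing.

\begin{cor}\label{Cor}
Assume (A1). The minimal errors for $u(1,\cdot)$ in $L_2(\Omega\times\T)$ are of exact order $n^{-1/2}$, for non-adaptive as well as adaptive methods.
\end{cor}

\begin{proof}
The $j$-th largest eigenvalue of the covariance operator of $O(1,\cdot)$ is of order $j^{-2}$. Hence $n$ Fourier coefficients give $O(1,\cdot)$ with error $Cn^{-1/2}$. Conversely, after $\nu$ observations the conditional covariance has trace at least $c/(\nu+1)$, so by Jensen's inequality every adaptive method for $O(1,\cdot)$ has error at least $cn^{-1/2}$. By Theorem~\ref{Tup}(i), $n$ further fixed observations give $v(1,\cdot)$ with error $Cn^{-7/12}$. Both bounds therefore carry over to $u=O+v$.
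\end{proof}

\section{Discussion of the error bounds}\label{Disc}

The exponents have a simple heuristic explanation. On a cell of size $h$ the solution oscillates by about $h^{1/2}$, so about $h^{-5/2}$ of the $h^{-3}$ cells meet a level set of $u$. Each of these contributes an unresolved term of size $h^3$, and the terms add up in mean square to $h^{7/4}$. A non-adaptive method has to pay for all $h^{-3}$ cells, an adaptive one only for $h^{-5/2}$. For smooth $f$ every cell contributes a quadratic term of size $h^4$, which gives $h^{5/2}$. The same count for a scalar SDE gives the order $3/4$ of~\cite{MGY22}.

As in the works on SDEs cited above, cost means the number of observations of the noise. We make no claim about the arithmetic cost of sampling them, and we have no explicit schemes for the orders $7/10$ and $5/6$. The boundedness of $f$ is used throughout. For other degrees of regularity we expect the following, which we have not proved.

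\begin{conj}
Let $0\le s\le2$. The best non-adaptive order that holds for all bounded, compactly supported $f$ in the Besov space $B^s_{2,\infty}(\R)$ is $1/2+s/6$.
\end{conj}

\section{Proof of Theorems~\ref{Tsch}, \ref{Tup} and~\ref{Tlow}}\label{Proofs}

Assume (A1). Outside $\Theta$ we have $f=f_0+\sum_{\zeta\in\Theta}\alpha_\zeta1_{(\zeta,\infty)}$ with $f_0$ Lipschitz continuous. Let $\rho_m$ be a smooth probability density supported in $[-1/m,1/m]$ and put $f_m=f*\rho_m$. Then
\[
f_m'=\ell_m+j_m,\qquad \ell_m=f_0'*\rho_m,\qquad j_m=\sum_{\zeta\in\Theta}\alpha_\zeta\rho_m(\cdot-\zeta).
\]
With $\|\chi\|_*=\inf\{\|\chi_1\|_{L_1(\R)}+\|\chi_2\|_\infty\colon\chi=\chi_1+\chi_2\}$ we have
\[
\|\ell_m\|_\infty+\|j_m\|_*\le C,\qquad\|f-f_m\|_*\le C/m .
\]
Under (B) we take $\Theta=\emptyset$ and $f_m=f$. Let $u_m=O+v_m$ be the solution with drift coefficient $f_m$. We always assume that $m\ge h^{-2}$ for all mesh sizes $h$ in use, and we let $m\to\infty$ at the end.

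\subsection{Occupation estimates and the linearized equation}

Let $\U$ be the convex set of fields $O+Kb$ with $b$ progressively measurable and $|b|\le\|f\|_\infty$. A bounded, non-negative, progressively measurable field $\Lambda$ is called \emph{$\kappa$-regular} if
\[
\EE[\Lambda(t,x)|\F_s]\le\kappa(t-s)^{-1/4}\qquad\text{for all }s<t,\ x\in\T .
\]
Estimates of the following kind are a known expression of regularization by noise, compare~\cite{GP93,ABLM24}.

\begin{lemma}\label{dens}
If $U\in\U$ and $\chi\ge0$ is bounded and measurable, then $\chi(U)$ is $C\|\chi\|_*$-regular.
\end{lemma}

\begin{proof}
It suffices to prove the bound with $\|\chi\|_{L_1}$ for $\chi\in C_c^\infty(\R)$. Let $U=O+Kb$. The process $Y_r=(p_{t-r}*U(r,\cdot))(x)$, $r\in[s,t)$, tends to $U(t,x)$ as $r\uparrow t$. It is a semimartingale with drift bounded by $\|f\|_\infty$ and $d\langle Y\rangle_r=p_{2(t-r)}(0)\,dr$. Let $\Phi(r,\cdot)$ be the convolution of $\chi$ with the centered normal density of variance $\int_0^{t-r}p_{2\tau}(0)\,d\tau\ge c(t-r)^{1/2}$. By It\^o's formula,
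\begin{align*}
\EE[\chi(U(t,x))|\F_s]&\le\|\Phi(s,\cdot)\|_\infty+\|f\|_\infty\int_s^t\|\partial_y\Phi(r,\cdot)\|_\infty\,dr\\
&\le C\|\chi\|_{L_1}\Bigl((t-s)^{-1/4}+\int_s^t(t-r)^{-1/2}dr\Bigr).\qedhere
\end{align*}
\end{proof}

Let $q$ be a progressively measurable field such that $|q|$ is $C$-regular, and let $\Gamma(w,z)$ be the fundamental solution of $\partial_t-\partial_x^2-q$. Thus $y=K(qy+b)$ is solved by $y(z)=\int\Gamma(w,z)b(w)\,dw$, and
\begin{equation}\label{duh}
\Gamma(\cdot,z)=p(\cdot,z)+K^*(q\,\Gamma(\cdot,z)).
\end{equation}
A \emph{weight} is an average of the random variables $\exp\int_a^{a'}q(r,B_r)\,dr$ with respect to a deterministic probability distribution of the interval $[a,a']$ and the continuous path $B$. By the Feynman--Kac formula, $\Gamma(w,z)/p(w,z)$ is a weight for $s<t$. The next lemma is a variant of Khasminskii's argument.

\begin{lemma}\label{multi}
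Let $\gamma_1,\dots,\gamma_l$ be weights, let $\beta_1,\dots,\beta_l\in\R$, and let $\Lambda$ be $\kappa$-regular. For $k\ge0$ and points $w_1,\dots,w_k$ with times $0=s_0<s_1<\dots<s_k$,
\[
\EE\Bigl[\prod_{j=1}^l\gamma_j^{\beta_j}\prod_{i=1}^k\Lambda(w_i)\Bigr]\le C\kappa^k\prod_{i=1}^k(s_i-s_{i-1})^{-1/4}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may replace the product of the weights by $\exp\int_0^1\lambda_r\,dr$, where $\lambda_r=\sum_j(1+|\beta_j|)\,|q(r,B^j_r)|$ with fixed paths $B^j$. We have $\EE[\lambda_r|\F_s]\le C(r-s)^{-1/4}$. Expand the exponential into time-ordered integrals and condition successively. With $r_0=s$ and $r_{i+1}=s'$ this gives
\[
\EE\Bigl[e^{\int_s^{s'}\lambda_rdr}\Lambda(s',y)\Big|\F_s\Bigr]\le\kappa\sum_{i\ge0}C^i\int_{s<r_1<\dots<r_i<s'}\prod_{j=0}^{i}(r_{j+1}-r_j)^{-1/4}\,dr .
\]
The $i$-th integral is a Dirichlet integral. It equals $(s'-s)^{3i/4-1/4}$ times a constant that decays faster than exponentially in $i$. So the right side is at most $C\kappa(s'-s)^{-1/4}$. Taking $\Lambda=1$ and $s'=1$ in the expansion, without the last factor, gives $\EE[\exp\int_s^1\lambda_r\,dr\,|\F_s]\le C$. Apply these bounds on $[s_k,1],[s_{k-1},s_k],\dots,[0,s_1]$ in turn.
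\end{proof}

Note that $\int p(w,z)\,dy\le1$ and $\int d(w,z)^{-2}dy\le2|t-s|^{-1/2}$. Expanding the $k$-th power, we obtain from Lemma~\ref{multi} that for $\kappa$-regular $\Lambda$,
\begin{equation}\label{int}
\Bigl\|\int_S\Gamma(w,z)\Lambda(w)\,dw\Bigr\|_k+\Bigl\|\int_{s<t}d(w,z)^{-2}\Lambda(w)\,dw\Bigr\|_k\le C\kappa .
\end{equation}

Let $U=O+Kb\in\U$ and $q=\int_0^1f_m'(\theta U+(1-\theta)u_m)\,d\theta$. By Lemma~\ref{dens}, $|q|$ is $C$-regular. Since $U-u_m=K(q(U-u_m)+b-f_m(U))$, we have
\begin{equation}\label{stab}
U(z)-u_m(z)=\int_S\Gamma(w,z)\,(b-f_m(U))(w)\,dw .
\end{equation}
For $U=u$, Lemma~\ref{dens} and~\eqref{int} yield
\begin{equation}\label{conv}
\sup_{z\in S}\|u(z)-u_m(z)\|_k\le C/m .
\end{equation}

\subsection{Proof of Theorem~\ref{Tsch}}

We drop the index $h$, include the points $w_Q$ in $\F_0$, and take $k$ even and $\eps$ small. Put $U=O+Kf(\widehat u)\in\U$ and $R=\widehat u-U$. Then
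\[
\Bigl|R(z)-\sum_{Q\in\Q_h(t)}\xi_Q\Bigr|\le Ch^2,\quad
\xi_Q=h^3p(w_Q,z)f(\widehat u(w_Q))-\int_Qp(w,z)f(\widehat u(w))\,dw .
\]
The restriction of $\widehat u$ to $Q$ depends only on $W$ and on the points in earlier cells. So, given $W$, the $\xi_Q$ ordered by time are martingale differences. By~\eqref{heat}, $|\xi_Q|\le Ch^3(hp_Q^2+p_Q\omega_Q)$, where $\omega_Q=\osc_Qf(\widehat u)$. Burkholder's inequality and~\eqref{sums} give
\begin{equation}\label{burk}
\|R(z)\|_k^2\le Ch^4+Ch^6\Bigl\|\sum_{Q\in\Q_h(t)}p_Q^2\omega_Q^2\Bigr\|_{k/2}.
\end{equation}
In particular $\|R(z)\|_k\le Ch^{3/2}$. Moreover, \eqref{heat} and~\eqref{sums} show that $\widehat v$, and hence $R$, oscillates by at most $Ch$ on every cell.

If $\Theta=\emptyset$, then $\|\omega_Q\|_k\le Ch^{1/2}$ by~\eqref{osc}. Hence $\|R(z)\|_k\le Ch^2$, and the claim follows from~\eqref{stab} and~\eqref{conv}, since now $\Gamma\le Cp$.

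In general, outside an event whose probability decays faster than every power of $h$, we have $\osc_Q\widehat u\le h^{1/2-\eps}$ and $\sup_Q|R|\le h^{1/2}$ for all $Q$. Put $\Lambda=1_{\{\dist(U,\Theta)\le2h^{1/2-\eps}\}}$. Outside that event, $\omega_Q\le Ch^{1/2-\eps}$ unless $\Lambda=1$ on all of $Q$. Hence
\[
h^6\sum_{Q\in\Q_h(t)}p_Q^2\omega_Q^2\le Ch^{4-2\eps}+Ch^3\int_{s<t}d(w,z)^{-2}\Lambda(w)\,dw .
\]
By Lemma~\ref{dens}, \eqref{int} and~\eqref{burk}, we get $\|R(z)\|_k\le Ch^{7/4-\eps}$ for every $k$. With $r=h^{7/4-2\eps}$,
\[
|f(U+R)-f_m(U)|\le Cr+C1_{\{\dist(U,\Theta)\le r\}}+C1_{\{|R|>r\}} .
\]
Insert this into~\eqref{stab}. The first two terms are $Cr$-regular, so by~\eqref{int} they contribute at most $Cr$. The third contributes less than every power of $h$, by H\"older's inequality and Lemma~\ref{multi} with $k=0$. Together with~\eqref{conv} this gives $\|\widehat u(z)-u(z)\|_k\le Cr$. \qed

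\subsection{Estimates for the Malliavin derivative}

From now on $q=f_m'(u_m)$. The field $u_m$ is a Lipschitz continuous $C^1$-function of $O$, and $Du_m(z)=\Gamma(\cdot,z)$. By~\eqref{duh},
\begin{equation}\label{mall}
Dv_m(z)=K^*g,\qquad g=g^\ell+g^j,\qquad g^\ell=\Gamma(\cdot,z)\ell_m(u_m),\quad g^j=\Gamma(\cdot,z)j_m(u_m).
\end{equation}
For integrable $b\colon S\to\R$ put
\[
\Delta_h(b)^2=h\sum_{Q\in\Q_h}\Bigl(\int_Q|b|\Bigr)^2,\qquad
\Delta_h^\circ(b)^2=h\sum_{Q\in\Q_h}\inf_{a\in\R}\Bigl(\int_Q|b-a|\Bigr)^2\le\Delta_h(b)^2 .
\]

\begin{lemma}\label{cell}
Let $z\in S$ and $k\ge2$. For $b\in\{g,g^j\}$ and $Q\in\Q_h$,
\begin{gather}
\EE\Bigl[\Bigl(\int_Q|b|\Bigr)^k\Bigr]\le C(h^{5/2}p_Q)^k\,h^{1/2}t_Q^{-1/4},\label{c1}\\
\|\Delta_h(b)\|_2\le Ch^{7/4},\qquad\|\Delta_h(b)\|_k\le Ch^{3/2}.\label{c2}
\end{gather}
Furthermore, $\|\Delta_h^\circ(g^\ell)\|_2\le Ch^{21/10}$ under (A2), and $\|\Delta_h^\circ(g)\|_2\le Ch^{5/2}$ under (B).
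\end{lemma}

\begin{proof}
We may take $k\in\N$. At each time, the integral of $p(\cdot,z)$ over the spatial section of $Q$ is at most $Chp_Q$. Expand the $k$-th power and apply Lemma~\ref{multi}. The earliest time variable contributes $Ch^2t_Q^{-1/4}$ and each further one $Ch^{3/2}$. This proves~\eqref{c1}. The bounds~\eqref{c2} follow from~\eqref{sums}, Minkowski's inequality and $h^{1/2}t_Q^{-1/4}\le1$.

Write $\Gamma=\Gamma(\cdot,z)$, and put $\delta(w)=\ell_m(u_m(w))-\ell_m(u_m(z_Q))$ for $w\in Q$. On $Q$ choose the constant $a=\ell_m(u_m(z_Q))\,\Pi_h\Gamma$. By the Cauchy--Schwarz inequality,
\[
\Delta_h^\circ(g^\ell)^2\le Ch^4\bigl(\|\Gamma\delta\|_H^2+\|\Gamma-\Pi_h\Gamma\|_H^2\bigr).
\]
By~\eqref{duh} and~\eqref{heat2} we have $\|\Gamma-\Pi_h\Gamma\|_H\le Ch^{1/2}(1+\int|g|)$, and $\|\int|g|\|_2\le C$ by~\eqref{int}. Lemma~\ref{multi} gives
\[
\EE[\|\Gamma\delta\|_H^2]\le C\int_Sp(w,z)^2\,\|\delta(w)\|_4^2\,dw .
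\]
Under (B) we have $\|\delta(w)\|_4^2\le Ch$ by~\eqref{osc}. Under (A2) we have $|\delta(w)|\le Ch^{2/5}$ unless $\dist(u_m(w),\Theta)\le2h^{2/5}$ or $\osc_Qu_m>h^{2/5}$. By Lemma~\ref{dens} and~\eqref{osc}, these events have probability at most $Ch^{2/5}s^{-1/4}$. Hence $\|\delta(w)\|_4^2\le Ch^{1/5}s^{-1/8}$. Integration in $w$ completes the proof.
\end{proof}

The next lemma decouples the value of $u_m$ from the local oscillation of the noise. Put $Z_0=W(1)$ and $O^\flat(z)=O(z)-Z_0t$. Let $\F^\flat$ be generated by $W$ on the orthogonal complement of the constants. Then $O^\flat$ is $\F^\flat$-measurable and $Z_0$ is independent of $\F^\flat$. Put $J(w)=\int_S\Gamma(w',w)\,dw'$, and note that $J(w)/s$ is a weight.

\begin{lemma}\label{shift}
Let $\chi\ge0$ be integrable and let $E\in\F^\flat$. Then for $s>0$,
\[
\EE[\chi(u_m(w))J(w)1_E]\le\|\chi\|_{L_1}\PP(E).
\]
If $\chi$ is supported in $[-M,M]$ and $s\ge1/4$, then the left side is at least
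\[
c_M\|\chi\|_{L_1}\PP(E\cap\{|O^\flat(w)|\le M\}),
\]
where $c_M>0$ depends only on $M$ and $\|f\|_\infty$.
\end{lemma}

\begin{proof}
For fixed $O^\flat$, the map $Z_0\mapsto u_m(w)$ has derivative $J(w)>0$ and differs from $O^\flat(w)+Z_0s$ by at most $\|f\|_\infty$. So it is a diffeomorphism of $\R$, and we may substitute $u_m(w)$ for $Z_0$. The normal density is at most $1$. In the second case only values $|Z_0|\le4(2M+\|f\|_\infty)$ matter on the stated event, and there the density is bounded below.
\end{proof}

\subsection{Proof of Theorem~\ref{Tup}}

For $\Q'\subset\Q_h$ let $V(\Q')$ be the span of the functions $K^*(\pi1_Q)$ with $Q\in\Q'$ and $\pi\in\{1,x,x^2,t\}$. Observing the moments of the cells in $\Q'$ is the same as observing $W$ on $V(\Q')$. The following lemma is proved in Section~\ref{Lem}.

\begin{lemma}\label{approx}
If $b\in L_1(S)$ vanishes outside the cells of $\Q'\subset\Q_h$, then $\dist_H(K^*b,V(\Q'))\le C\Delta_h^\circ(b)$.
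\end{lemma}

Part (i) follows from~\eqref{poin}, \eqref{mall}, Lemmas~\ref{cell} and~\ref{approx}, and~\eqref{conv}. In the same way,
\begin{equation}\label{crude}
\sup_{z\in S}\|v(z)-\EE[v(z)|\D_h]\|_k\le Ch^{3/2}.
\end{equation}

We turn to (ii), with $z=z_*$ and $n$ large. Put $\lambda_h=h/h_1$. Let $\Omega_*$ be the event that $|Z_0|\le1/h_0$ and
\[
\sup_Q|v_m-\bar v(z_Q)|\le h^{1/2}/8\qquad\text{for all }Q\in\Q_h,\ h_1\le h\le h_0 .
\]
There are at most $Cn^{6/5}$ such cells, and $h_0^{3/2}/h_1^{1/2}\asymp n^{-3/10}$. So~\eqref{crude} and~\eqref{conv} with large $k$ give $\PP(\Omega_*^c)\le Cn^{-4}$.

\emph{Cost.} On $\Omega_*$ an active cell satisfies $\dist(u_m(z_Q),\Theta)\le2\lambda_hh^{1/2}$. By Lemma~\ref{dens}, the expected number of active cells in $\Q_h$ is at most $C\lambda_hh^{-5/2}=Ch_1^{-1}h^{-3/2}$. Summation over $h$ gives $\EE[\nu]\le C(h_0^{-3}+h_1^{-5/2})\le Cn$.

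\emph{Error.} Let $V$ be the span of all functionals used. By~\eqref{poin} and~\eqref{conv} it suffices to bound $\|\dist_H(K^*g,V)\|_2$. Lemmas~\ref{cell} and~\ref{approx} give
\begin{gather*}
\|\dist_H(K^*g^\ell,V)\|_2\le Ch_0^{21/10}\le Cn^{-7/10},\\
\|1_{\Omega_*^c}\dist_H(K^*g^j,V)\|_2\le C\|\Delta_{h_0}(g^j)\|_4\,\PP(\Omega_*^c)^{1/4}\le C/n .
\end{gather*}
For $h>h_1$ let $I_h$ be the union of the candidates in $\Q_h$ that are not active. These sets and the candidates in $\Q_{h_1}$ partition $S$. Hence
\begin{equation}\label{levels}
\dist_H(K^*g^j,V)\le C\Delta_{h_1}(g^j)+C\sum_{h_1<h\le h_0}\Delta_h(g^j1_{I_h}).
\end{equation}
Fix $Q\in\Q_h$ with $h>h_1$. Let $N_Q$ be the event that $\Omega_*$ occurs, $Q\subset I_h$, and $g^j$ does not vanish on $Q$. On $N_Q$ the field $u_m$ comes within $1/m$ of $\Theta$ on $Q$, while $\dist(u_m(z_Q),\Theta)=\mu h^{1/2}$ with $\mu\ge\lambda_h-1/8$. The definition of $\Omega_*$ then forces $\osc_QO^\flat\ge\mu h^{1/2}/2$. Thus $N_Q$ is contained in the union of the events $A_\lambda\cap E_\lambda$ over dyadic $\lambda\ge\lambda_h/2$, where
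\[
A_\lambda=\{\dist(u_m(z_Q),\Theta)\le2\lambda h^{1/2}\},\qquad E_\lambda=\{\osc_QO^\flat\ge\lambda h^{1/2}/2\}.
\]
By Lemma~\ref{shift}, \eqref{osc} and Lemma~\ref{multi},
\[
\PP(A_\lambda\cap E_\lambda)^2\le\EE[1_{A_\lambda}J(z_Q)1_{E_\lambda}]\cdot\EE[1_{A_\lambda}/J(z_Q)]
\le C\lambda h^{1/2}e^{-c\lambda^2}\cdot\lambda h^{1/2}t_Q^{-5/4}.
\]
Therefore $\PP(N_Q)\le Ch^{1/2}t_Q^{-5/8}e^{-c\lambda_h^2}$. The Cauchy--Schwarz inequality and~\eqref{c1} with $k=4$ yield
\[
\EE\Bigl[1_{N_Q}\Bigl(\int_Q|g^j|\Bigr)^2\Bigr]\le Ch^{11/2}p_Q^2t_Q^{-7/16}e^{-c\lambda_h^2}.
\]
By~\eqref{sums} we get $\|1_{\Omega_*}\Delta_h(g^j1_{I_h})\|_2\le Ch^{7/4}e^{-c\lambda_h^2}$. With~\eqref{levels} and~\eqref{c2} it follows that
\[
\|1_{\Omega_*}\dist_H(K^*g^j,V)\|_2\le Ch_1^{7/4}\le Cn^{-7/10}.
\]
This proves (ii). \qed

\subsection{Proof of Theorem~\ref{Tlow}}

The key fact is that few linear measurements reveal little about a quadratic form of high rank. It is proved in Section~\ref{Lem}.

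\begin{lemma}\label{quad}
Let $Z$ be a standard normal vector in $\R^N$ that is independent of a $\sigma$-field $\G$. Let $a_1,\dots,a_N\in[0,1]$ be $\G$-measurable and put $T=\sum_ia_i(Z_i^2-1)$. Let $e_1,\dots,e_N$ be a random orthonormal basis such that $e_j$ is $\G_{j-1}$-measurable, where
\[
\G_j=\G\vee\sigma(\langle e_1,Z\rangle,\dots,\langle e_j,Z\rangle).
\]
Let $\tau\le N$ be a stopping time for $(\G_j)$. Then $\|\EE[T|\G_\tau]\|_2^2\le6\,\EE[\tau]$. If $\tau$ and the $e_j$ are deterministic, then $\|\EE[T|\G_\tau]\|_2^2\le2\tau\max_i\EE[a_i^2]$.
\end{lemma}

\subsubsection*{Step 1: reduction to a correlation estimate}
Fix $\varphi\in C_c^\infty((0,1)^2)$ with $\|(\partial_t-\partial_x^2)\varphi\|_{L_2}=1$. Let $h$ be small. Throughout, $Q$ ranges over the $N=h^{-3}/2$ cells in $[1/4,3/4)\times\T$. Let $\varphi_Q$ be $h^{1/2}$ times the function $\varphi$ rescaled to $Q$, and put $\psi_Q=(\partial_t-\partial_x^2)\varphi_Q$. The $\psi_Q$ are orthonormal, have integral zero, and satisfy $K\psi_Q=\varphi_Q$. Put $Z_Q=W(\psi_Q)$, and let $\G$ be generated by $W$ on the orthogonal complement of the $\psi_Q$. Then $O-\sum_QZ_Q\varphi_Q$ is $\G$-measurable, and so are $O(z_*)$ and $O(z_Q)$.

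Write $\partial_Q$ for the derivative with respect to $Z_Q$. By~\eqref{mall},
\begin{equation}\label{dq}
\partial_Qv_m(z)=\int_Qg\varphi_Q .
\end{equation}
Hence~\eqref{poin} gives
\begin{equation}\label{resid}
\|v_m(z)-\EE[v_m(z)|\G]\|_k\le C\|\Delta_h(g)\|_k,
\end{equation}
and $\Delta_h$ may be replaced by $\Delta_h^\circ$ if $\int\varphi=0$. Put $\bar v_Q=\EE[v(z_Q)|\G]$. From~\eqref{resid}, \eqref{c2} and~\eqref{conv} we get
\begin{equation}\label{vbar}
\bigl\|\sup\nolimits_Q|v_m-\bar v_Q|\bigr\|_k\le Ch\qquad\text{for each cell }Q\text{ and each }k .
\end{equation}

Put $F=u(z_*)$, and let $\widehat F$ be the output of a method with $\EE[\nu]\le n$. Give the method $\G$ for free. Each of its observations then reduces to a linear functional of $Z=(Z_Q)$. Orthonormalize these functionals successively, taking an arbitrary new direction when one is redundant. This shows that $\widehat F$ is $\G_\tau$-measurable for a filtration as in Lemma~\ref{quad}, with $\tau=\nu\wedge N$. For a non-adaptive method, $\tau$ and the $e_j$ are deterministic.

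Let $T=\sum_Qa_Q(Z_Q^2-1)$ with $\G$-measurable $a_Q\in\{0,1\}$, and put $M=\EE[T|\G_\tau]$. Then $T-M$ is orthogonal to $\widehat F$, its norm is at most $\|T\|_2$, and $\EE[M|\G]=0$. Hence
\begin{equation}\label{key}
\|F-\widehat F\|_2\,\|T\|_2\ge|\EE[F(T-M)]|\ge|\EE[FT]|-\|F-\EE[F|\G]\|_2\,\|M\|_2 .
\end{equation}
Note also that $\|T\|_2^2=2\sum_Q\EE[a_Q]$.

\subsubsection*{Step 2: the case of a jump}
Fix $\zeta\in\Theta$ with $\alpha=\alpha_\zeta\ne0$, and take $\varphi\ge0$. Put $\theta=\max\varphi/2$ and $B_Q=\{\varphi_Q\ge\theta h^{1/2}\}$, so that $|B_Q|=ch^3$. The field $O^\flat-Z_Q\varphi_Q$ is independent of $Z_Q$. By~\eqref{osc} there are constants $R_1$ and $M_0$ such that, for every $w\in Q$, with probability at least $1/2$ this field oscillates by at most $R_1h^{1/2}$ on $Q$ and is at most $M_0$ in modulus at $w$. Put
\[
R_2=(R_1+3)/\theta,\qquad R_3=2\theta(R_2+1)+R_1+2 .
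\]
On $Q$ let $u^\circ=O-Z_Q\varphi_Q+\bar v_Q$, which is $\G$-measurable. Define
\begin{align*}
a_Q&=1_{\{\zeta-R_3h^{1/2}\le u^\circ\le\zeta-h^{1/2}\text{ on }Q\}},\\
G_Q&=\{\osc_Q(O^\flat-Z_Q\varphi_Q)\le R_1h^{1/2},\ R_2\le Z_Q\le R_2+1\}\in\F^\flat,\\
E_Q&=\{\sup\nolimits_Q|v_m-\bar v_Q|\le h^{1/2}/2,\ |Z_Q|+|Z_0|\le h^{-1/4}\}.
\end{align*}
By~\eqref{vbar}, $\PP(E_Q^c)$ decays faster than every power of $h$. On $E_Q$,
\begin{equation}\label{near}
|u_m-u^\circ-Z_Q\varphi_Q|\le h^{1/2}/2\quad\text{on }Q .
\end{equation}
Since $\varphi_Q(z_Q)=0$, Lemma~\ref{dens} gives
\begin{equation}\label{ea}
\EE[a_Q]\le Ch^{1/2}.
\end{equation}

Let $z=z_*$. Gaussian integration by parts and~\eqref{dq} yield
\[
\EE[u_m(z_*)\,a_Q(Z_Q^2-1)]=\EE\Bigl[a_QZ_Q\int_Q(g^\ell+g^j)\varphi_Q\Bigr].
\]
The term with $g^\ell$ is at most $Ch^{7/2}\EE[a_Q]^{1/2}\le Ch^{15/4}$ in modulus. By~\eqref{c1}, the part of the other term that comes from $E_Q^c$ is smaller than every power of $h$. On $E_Q\cap\{a_Q=1\}$, \eqref{near} shows that $u_m$ stays within $Ch^{1/4}$ of $\zeta$ on $Q$. Hence
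\[
g^j=\alpha\,\Gamma(\cdot,z_*)\,\rho_m(u_m-\zeta)\quad\text{on }Q .
\]
If in addition $Z_Q\le0$, then $u_m\le\zeta-h^{1/2}/2$ on $Q$, and $g^j$ vanishes there. So $Z_Qg^j\varphi_Q/\alpha\ge0$ on $E_Q\cap\{a_Q=1\}$.

Now suppose that $G_Q\cap E_Q$ occurs and that $\rho_m(u_m(w)-\zeta)>0$ for some $w\in B_Q$. Then $\osc_Qu^\circ\le(R_1+1)h^{1/2}$, and by~\eqref{near},
\[
|u^\circ-\zeta+Z_Q\varphi_Q(w)|\le(R_1+2)h^{1/2}\quad\text{on }Q .
\]
By the choice of $R_2$ and $R_3$ this implies $a_Q=1$. Discarding $E_Q^c$ once more, we obtain
\begin{equation}\label{corr}
\alpha^{-1}\EE[u_m(z_*)\,a_Q(Z_Q^2-1)]\ge ch^{1/2}\int_{B_Q}\EE\bigl[\Gamma(w,z_*)\Lambda(w)1_{G_Q}\bigr]\,dw-Ch^{15/4},
\end{equation}
where $\Lambda=\rho_m(u_m-\zeta)$. Write $\Gamma(w,z_*)=p(w,z_*)\gamma$, and note that $p(w,z_*)\ge c$. The second part of Lemma~\ref{shift} with $M=M_0+|\zeta|+1$, and the Cauchy--Schwarz inequality, give
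\[
c\le\EE[\Lambda(w)J(w)1_{G_Q}]^2\le\EE[\gamma\Lambda(w)1_{G_Q}]\cdot\EE[\gamma^{-1}J(w)^2\Lambda(w)].
\]
The last factor is at most $C$ by Lemma~\ref{multi}. So the right side of~\eqref{corr} is at least $ch^{7/2}$ for small $h$.

Sum over $Q$ and let $m\to\infty$. Together with~\eqref{ea}, \eqref{resid} and~\eqref{c2} we obtain
\[
|\EE[FT]|\ge ch^{1/2},\qquad\|T\|_2\le Ch^{-5/4},\qquad\|F-\EE[F|\G]\|_2\le Ch^{7/4}.
\]
By~\eqref{key} there is $c_0>0$ such that
\[
\|M\|_2^2\le c_0h^{-5/2}\quad\Longrightarrow\quad\|F-\widehat F\|_2\ge ch^{7/4}.
\]
For a non-adaptive method, Lemma~\ref{quad} and~\eqref{ea} give $\|M\|_2^2\le Cnh^{1/2}$. So we may take $h\asymp n^{-1/3}$, which yields the bound $cn^{-7/12}$. For an adaptive method we have $\|M\|_2^2\le6n$. So we may take $h\asymp n^{-2/5}$, which yields the bound $cn^{-7/10}$.

\subsubsection*{Step 3: the smooth case}
Assume (B) and take $\int\varphi=0$. Here $cp\le\Gamma\le Cp$. Since $f$ is bounded and not constant, there is an interval $[y_0-2\delta,y_0+2\delta]$ on which $f''$ has a fixed sign and $|f''|\ge c$. Put
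\[
a_Q=1_{\{|O(z_Q)+\bar v_Q-y_0|\le\delta\}} .
\]
Lemma~\ref{shift} and $J\le C$ give $\PP(|u(z_Q)-y_0|\le\delta/2)\ge c$. By~\eqref{vbar} it follows that $\EE[a_Q]\ge c$ for small $h$. By~\eqref{osc} and~\eqref{vbar}, the probability that $a_Q=1$ while $u$ leaves the above interval on $Q$ tends to zero, uniformly in $Q$.

Differentiating the equation twice with respect to $Z_Q$ gives
\[
\partial_Q^2F=\int_S\Gamma(\cdot,z_*)f''(u)\,(\varphi_Q+r_Q)^2,\qquad
r_Q(z)=\int_Q\Gamma(w,z)f'(u(w))\varphi_Q(w)\,dw .
\]
We have $|r_Q|\le Ch^{5/2}$, and $\int p(\cdot,z_*)|r_Q|\le Ch^{7/2}$ by the semigroup property. So the terms that contain $r_Q$ are $O(h^6)$, whereas $\int\varphi_Q^2=ch^4$. Hence the numbers
\[
\EE[Fa_Q(Z_Q^2-1)]=\EE[a_Q\partial_Q^2F]
\]
all have the same sign and modulus at least $ch^4$ for small $h$. With~\eqref{resid} and Lemma~\ref{cell} we conclude that
\[
|\EE[FT]|\ge ch,\qquad\|T\|_2\le Ch^{-3/2},\qquad\|F-\EE[F|\G]\|_2\le Ch^{5/2}.
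\]
Since $\|M\|_2^2\le6n$, \eqref{key} gives $\|F-\widehat F\|_2\ge ch^{5/2}$ when $h$ is a sufficiently small multiple of $n^{-1/3}$. This is the bound $cn^{-5/6}$. \qed

\section{Proof of Lemmas~\ref{approx} and~\ref{quad}}\label{Lem}

\subsection{Proof of Lemma~\ref{approx}}

For $Q\in\Q'$ let $b_Q$ be $b1_Q$ minus its orthogonal projection onto the span of $1,x,x^2,t$ on $Q$. By scaling, this projection is bounded on $L_1(Q)$ uniformly in $h$, and it reproduces constants. Hence
\[
\mu_Q:=\|b_Q\|_{L_1}\le C\inf_{a\in\R}\int_Q|b-a| .
\]
As $K^*b-\sum_QK^*b_Q\in V(\Q')$, it suffices to show that $\|\sum_QK^*b_Q\|_H^2\le Ch\sum_Q\mu_Q^2$.

Let $\widetilde Q=\{w\colon d(w,z_Q)\le4h\}$. For $z\in Q$,
\[
\|p(\cdot,z)1_{\widetilde Q}\|_H^2\le\int_0^{Ch^2}p_{2r}(0)\,dr\le Ch .
\]
So $\|1_{\widetilde Q}K^*b_Q\|_H\le Ch^{1/2}\mu_Q$. The sets $\widetilde Q$ have bounded overlap, so the sum of these near parts obeys the required bound.

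For $w\notin\widetilde Q$, subtract from $p(w,\cdot)$ its Taylor polynomial in $1,x,x^2,t$ on $Q$, which is orthogonal to $b_Q$. By~\eqref{heat} we get $|K^*b_Q(w)|\le C\mu_Qk_Q(w)$, where
\[
k_Q(w)=h^3d(w,z_Q)^{-4}1_{\{w\notin\widetilde Q\}} .
\]
We have $\sum_Qk_Q\le C/h$ and $\int k_Q\le Ch^2$. By the Cauchy--Schwarz inequality,
\[
\int_S\Bigl(\sum_Q\mu_Qk_Q\Bigr)^2\le\frac Ch\sum_Q\mu_Q^2\int_Sk_Q\le Ch\sum_Q\mu_Q^2 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{quad}}

Put $A=\operatorname{diag}(a_i)$, $Y_j=\langle e_j,Z\rangle$ and $X_j=\sum_{i\le j}Y_ie_i$. Each $Y_j$ is standard normal and independent of $\G_{j-1}$. Given $\G_j$, the vector $Z-X_j$ is standard normal on the orthogonal complement of $e_1,\dots,e_j$. Hence
\[
M_j:=\EE[T|\G_j]=\langle AX_j,X_j\rangle-\sum_{i\le j}\langle Ae_i,e_i\rangle ,
\]
and
\[
M_j-M_{j-1}=\langle Ae_j,e_j\rangle(Y_j^2-1)+2Y_jb_j,\qquad b_j=\langle Ae_j,X_{j-1}\rangle .
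\]
It follows that $\EE[M_\tau^2]\le\EE[\sum_{j\le\tau}(2+4b_j^2)]$. Since $(X_j)$ is a martingale, we have $b_j=\EE[\langle e_j,AX_\tau\rangle|\G_{j-1}]$ on $\{j\le\tau\}$. By the inequalities of Jensen and Bessel,
\[
\EE\Bigl[\sum_{j\le\tau}b_j^2\Bigr]\le\EE\Bigl[\sum_{j\le\tau}\langle e_j,AX_\tau\rangle^2\Bigr]\le\EE[|X_\tau|^2]=\EE[\tau].
\]
This proves the first bound. If $\tau$ and the $e_j$ are deterministic, then
\[
\EE[M_\tau^2]=2\sum_{i,j\le\tau}\EE[\langle Ae_i,e_j\rangle^2]\le2\sum_{i\le\tau}\EE[|Ae_i|^2]\le2\tau\max_i\EE[a_i^2].
\]
This proves the second bound. \qed

\end{document}
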